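\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\LL{\mathbb L}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\N{\mathrm N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Non-linear MRD codes\\ from skew rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By reducing skew rational functions of bounded height modulo a central polynomial, we construct a class of non-linear $(n,n,q;d)$-MRD codes $\cC_{\sigma,F,j,T}$ for $q>2$ and $2\le d\le n-1$. Here $q=r^s$, $\sigma$ generates $\mathrm{Gal}(\F_{r^n}|\F_r)$, $F$ is irreducible of degree $s$ over $\F_r$, $1\le j\le 2s$ and $T\subset\F_r^*$. The case $s=1$ consists exactly of the codes of Otal and \"Ozbudak and of the cone codes of Durante, Grimaldi and Longobardi. No code with $s\ge2$ is equivalent or adjointly equivalent to one of these, so we obtain new codes for every non-prime $q$ and all such $n$ and $d$. We determine all equivalences within the class under a condition that always holds for $d\le n-3$. For $d=2$ and composite $n$ we obtain non-linear MRD codes over every finite field, $\F_2$ included; for fixed $q$ and even $n\to\infty$ they form at least $2^{(1-o(1))q^{n/2}}$ equivalence classes.
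\end{abstract}

\section{Introduction}

Since the work of Delsarte \cite{Del} and Gabidulin \cite{Gab}, it has been known that \emph{maximum rank distance codes}, or \emph{MRD codes}, exist for all parameters over every finite field. Many additive families have been found since then. Codes that are not translates of additive ones are much harder to come by. For square matrices of order $n$ and minimum distance $2\le d\le n-1$ we know of only two classes in the literature: that of Otal and \"Ozbudak \cite{OO}, and the cones over exterior sets of Durante, Grimaldi and Longobardi \cite{DGL}. Both need $q>2$, and together they contain fewer than $n2^q$ codes with given parameters.

In this paper we show that these two classes are the degree one case of a single construction, which works for every subfield $\F_r$ of $\F_q$. Its codewords are fractions of skew polynomials, reduced modulo an irreducible polynomial of degree $s=[\F_q:\F_r]$. Every proper subfield gives new codes, for all $n$ and all $2\le d\le n-1$. For $d=2$ and composite $n$, a lifting argument also removes the restriction $q>2$, and for even $n$ it gives doubly exponentially many inequivalent codes. Over a prime field we obtain new codes only by this lifting.

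Three earlier ideas are used. Replacing polynomials by rational functions of bounded degree is due to Elkies \cite{Elk}, in the Hamming metric. The quotient rings and the norm criterion for the rank are those of Sheekey \cite{She}, see also \cite{GQ}. Exchanging pieces indexed by a norm goes back to Andr\'e's planes \cite{And}, and it is the mechanism of \cite{CMP,DD,DGL,DS,OO}.

Section \ref{sec2} fixes the notation and reviews the known codes. Section \ref{sec3} introduces skew rational functions and their reduction, and Section \ref{sec4} studies the sets of functions that we need. The codes are constructed in Section \ref{sec5} (Theorem \ref{main}). In Section \ref{sec6} we prove that they are new (Corollary \ref{new}) and we determine their equivalences (Theorem \ref{class}). Section \ref{sec7} treats minimum distance two (Theorem \ref{two}).

\section{Preliminary notions and known codes}\label{sec2}

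Let $n\ge2$. A code $\cC\subseteq\F_q^{n\times n}$ has \emph{minimum distance} $d$ if $d$ is the least rank of a difference of two distinct codewords. Throughout, $k=n-d+1$. Then $|\cC|\le q^{nk}$ by \cite{Del}, and $\cC$ is an \emph{$(n,n,q;d)$-MRD code} if equality holds.

Two codes are \emph{equivalent} if one is the image of the other under a map $M\mapsto AM^\rho B+H$, with $A,B\in\GL(n,q)$, $\rho\in\Aut(\F_q)$ and $H\in\F_q^{n\times n}$. By the Skolem--Noether theorem, these are exactly the maps
\begin{equation}\label{iso}
M\longmapsto\theta(M)U+H,
\end{equation}
with $\theta$ a ring isomorphism and $U$ invertible. The \emph{adjoint} $\cC^t$ is the set of transposes of the codewords, and $\cC,\cC'$ are \emph{adjointly equivalent} if $\cC^t$ and $\cC'$ are equivalent.

The \emph{kernel} of $\cC$ is the additive group $\Ker\cC=\{H:\cC+H=\cC\}$, and the \emph{index} of $\cC$ is $|\cC|/|\Ker\cC|$. The index is $1$ exactly when $\cC$ is \emph{affine}, that is, a translate of an additive code. The \emph{left idealiser} of a set $K$ of matrices is $I_L(K)=\{A:AK\subseteq K\}$. If \eqref{iso} maps $\cC$ onto $\cC'$, then
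\begin{equation}\label{inv}
\Ker\cC'=\theta(\Ker\cC)U,\qquad I_L(\Ker\cC')=\theta(I_L(\Ker\cC)).
\end{equation}

\medskip
\noindent\textit{2.1 Additive MRD codes}
\medskip

\noindent Write $q=r^s$ with $r$ a prime power and $s\ge1$. Put $\LL=\F_{r^n}$ and $Q=r^n$. Let $\N$ be the norm from $\LL$ to $\F_r$ and let $\sigma$ generate $\mathrm{Gal}(\LL|\F_r)$. The skew polynomial ring $R=\LL[x;\sigma]$ is defined by the rule $xa=a^\sigma x$. It is a left and right Euclidean domain with centre $\F_r[y]$, where $y=x^n$. We write $R_{<m}$ for the set of polynomials of degree less than $m$, so $R_{<0}=\{0\}$.

Let $F\in\F_r[y]$ be monic and irreducible of degree $s$, with $F\ne y$, and put
\[
\omega=(-1)^sF(0).
\]
There is a ring isomorphism
\[
R_F:=R/RF\cong\F_q^{n\times n},
\]
see \cite[Section 3]{She}, and we identify the two rings. A bar denotes reduction modulo $F$. Reduction is injective on $R_{<ns}$, and we regard $\LL$ as a subfield of $R_F$. Sheekey \cite{She} proved that $\overline{R_{<ks}}$ and certain twists of it are additive MRD codes. If $s=1$ and $F=y-1$, then $\bar x$ is the map $\sigma$ on $\F_{q^n}$, the ring $R_F$ is the ring of $\sigma$-linearized polynomials, and $\overline{R_{<k}}$ is a generalized Gabidulin code.

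\medskip
\noindent\textit{2.2 Non-linear MRD codes}
\medskip

\noindent Let $s=1$ and $F=y-1$. For $I\subseteq\F_q$, the MRD code of Otal and \"Ozbudak \cite{OO} is
\[
\cC_{n,k,\sigma,I}=\Big\{\sum_{i=0}^{k-1}a_i\bar x^i:\N(a_0)\in I\Big\}\cup\Big\{\sum_{i=1}^{k}a_i\bar x^i:\N(a_k)\notin(-1)^{n(k+1)}I\Big\}.
\]
Let $2\le d\le n-1$ and $1\in T\subseteq\F_q^*$. The MRD code $\cC_{\sigma,T}$ of Durante, Grimaldi and Longobardi \cite{DGL} consists of the sums of an element of $\langle\bar x^{d+1},\dots,\bar x^{n-1}\rangle_{\LL}$ and a left $\LL$-multiple of one of
\begin{equation}\label{cone}
1,\quad \bar x^d,\quad 1+(-1)^{d+1}t\bar x^d\ \ (\N(t)\in T),\quad \sum_{i=0}^d(t\bar x)^i\ \ (\N(t)\in\F_q^*\setminus T).
\end{equation}
The codes of \cite{CMP,DS} are special cases of it, and those of \cite{DD} are obtained from it by puncturing. If $I\cap\F_q^*\in\{\emptyset,\F_q^*\}$, or if $T=\F_q^*$, the corresponding code is equivalent to a generalized Gabidulin code. This always happens for $q=2$, and we exclude these cases from now on.

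Bartoli, Grimaldi and Longobardi \cite{BGL} have recently extended the cone construction to the sum-rank metric; in the rank metric their codes are again the $\cC_{\sigma,T}$. Shi, Krotov and \"Ozbudak \cite{SKO} obtained doubly exponentially many MRD codes by switching, for matrices with one side at least twice as long as the other.

\section{The algebraic setting}\label{sec3}

Let $D$ be the ring of fractions $c^{-1}f$ with $0\ne c\in\F_r[y]$ and $f\in R$. It is a domain of finite dimension over $\F_r(y)$, hence a division ring. Its elements are the \emph{skew rational functions}. It contains the ring $S=\LL[x,x^{-1};\sigma]$, in which every one-sided ideal is principal.

Every $\phi\in D^*$ can be expanded as a Laurent series in $x$ and as a Laurent series in $x^{-1}$. Let $ax^{\ord\phi}$ be the lowest term of the first expansion and $a'x^{\deg\phi}$ the highest term of the second. Put
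\[
\lambda_0(\phi)=(-1)^{n\ord\phi}\N(a),\quad \lambda_\infty(\phi)=(-1)^{n\deg\phi}\N(a'),\quad \nu(\phi)=\lambda_0(\phi)/\lambda_\infty(\phi).
\]
The maps $\ord,\deg:D^*\to\mathbb Z$ and $\lambda_0,\lambda_\infty,\nu:D^*\to\F_r^*$ are homomorphisms, and $\nu=1$ on monomials. We set $\ord0=+\infty$ and $\deg0=-\infty$.

\begin{lem}\label{det}
Let $g\in R$ with $\ord g=0$. The left module $R/Rg$ has dimension $\deg g$ over $\LL$. The element $y$ acts on it as an $\LL$-linear map with determinant $\nu(g)$, whose characteristic polynomial has coefficients in $\F_r$.
\end{lem}

\begin{proof}
Let $g=g_0+\dots+g_tx^t$ with $t=\deg g$; we may assume $t\ge1$. In the basis $1,x,\dots,x^{t-1}$, the element $x$ acts as $v\mapsto Cv^\sigma$, where $C$ is a companion matrix with $\det C=(-1)^tg_0/g_t$. So $y$ has matrix $A=CC^\sigma\cdots C^{\sigma^{n-1}}$. Then $\det A=\N(\det C)=\nu(g)$, and $A^\sigma=C^{-1}AC$ gives the last claim.
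\end{proof}

\begin{defn}
The \emph{denominator} $g_\phi$ of $\phi\in D$ is the monic generator of the non-zero left ideal $\{g\in R:g\phi\in S\}$ of $R$. We put
\[
\delta(\phi)=\deg g_\phi,\qquad \pi(\phi)=\nu(g_\phi),
\]
and, for $\phi\ne0$,
\[
z(\phi)=\delta(\phi)+\deg\phi-\ord\phi .
\]
\end{defn}

By minimality, $\ord g_\phi=0$. For $\phi\ne0$, the \emph{numerator} $f_\phi=x^{-\ord\phi}g_\phi\phi$ lies in $R$ and satisfies
\begin{equation}\label{num}
\ord f_\phi=0,\qquad \deg f_\phi=z(\phi),\qquad \nu(f_\phi)=\pi(\phi)\nu(\phi).
\end{equation}
In particular $z(\phi)\ge0$. Clearly $g_{\phi+f}=g_\phi$ for $f\in S$. If $u\in S$ is a non-zero monomial, then $g_{\phi u}=g_\phi$ and $g_{u\phi}$ is a scalar multiple of $ug_\phi u^{-1}$. So none of these operations changes $\delta$ or $\pi$.

\begin{lem}\label{den}
Let $\phi,\psi\in D$.
\begin{itemize}
\item[(i)] $\delta(\phi+\psi)\le\delta(\phi)+\delta(\psi)$. If equality holds, then $\pi(\phi+\psi)=\pi(\phi)\pi(\psi)$.
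\item[(ii)] If $g'$ generates the right ideal $\{g\in R:\phi g\in S\}$ of $R$, then $\deg g'=\delta(\phi)$ and $\nu(g')=\pi(\phi)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $Rg_\phi\cap Rg_\psi=Rg$ with $g$ monic. Then $g\in Rg_{\phi+\psi}$, and $R/Rg$ embeds in $R/Rg_\phi\oplus R/Rg_\psi$. Hence $\delta(\phi+\psi)\le\deg g\le\delta(\phi)+\delta(\psi)$. In the case of equality, $g=g_{\phi+\psi}$ and the embedding is an isomorphism, so Lemma \ref{det} applies.

(ii) The left $S$-module $S+S\phi$ lies in $c^{-1}S$ for some central $c$, so it equals $Sw$ for some $w\in D^*$. It contains $1$, so $w^{-1}\in S$. For $g\in S$ we have $\phi g\in S$ if and only if $wg\in S$. Thus $g'S=w^{-1}S$, and we may take $w=g'^{-1}$. Therefore
\[
S/Sg_\phi\cong(S+S\phi)/S=Sg'^{-1}/S\cong S/Sg' .
\]
Both $g_\phi$ and $g'$ have order $0$, and $S/Sg\cong R/Rg$ for every $g\in R$ of order $0$. The claim follows from Lemma \ref{det}.
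\end{proof}

Let $\cO$ be the subring of $D$ of the fractions $c^{-1}f$ with $F\nmid c$. It contains $S$, and reduction extends to a ring homomorphism $\cO\to R_F$. For polynomials, the next lemma is the rank criterion of \cite{She}.

\begin{lem}\label{rank}
Let $0\ne\phi\in\cO$ and $1\le t\le n$. If $\rk\bar\phi\le n-t$, then $z(\phi)\ge ts$, and $z(\phi)=ts$ implies $\pi(\phi)\nu(\phi)=\omega^t$. In particular, $\bar\phi=0$ implies $z(\phi)\ge ns$.
\end{lem}

\begin{proof}
Let $f=f_\phi$. Since $f\in S\phi$, we have $\rk\bar f\le n-t$. So $R_F/R_F\bar f$ has at least $q^{nt}=Q^{ts}$ elements. It is a quotient of $R/Rf$, which has $Q^{z(\phi)}$ elements, and this proves the inequality. If $z(\phi)=ts$, the two modules coincide, so $F$ annihilates $R/Rf$. By Lemma \ref{det}, the characteristic polynomial of $y$ on $R/Rf$ is then $F^t$, and $\nu(f)=(-1)^{ts}F(0)^t=\omega^t$. Now use \eqref{num}.
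\end{proof}

\begin{corollary}\label{regular}
If $\delta(\phi)<s$, or if $\delta(\phi)=s$ and $\pi(\phi)\ne\omega$, then $\phi\in\cO$.
\end{corollary}

\begin{proof}
By Lemma \ref{rank} with $t=1$, the matrix $\bar g_\phi$ is invertible. Write $g_\phi^{-1}=c^{-1}f$ with $c\in\F_r[y]$ of least degree, so that $fg_\phi=c$. If $F\mid c$, then $\bar f=0$ and $F$ can be cancelled, a contradiction. So $g_\phi^{-1}\in\cO$, and $\phi\in g_\phi^{-1}S\subseteq\cO$.
\end{proof}

\section{Balls of skew rational functions and their components}\label{sec4}

Fix an integer $m\ge0$. For $\phi\in D$ put
\[
\alpha(\phi)=\max\{0,-\ord\phi\},\qquad \beta(\phi)=\max\{0,\deg\phi-m+1\},
\]
and call $h(\phi)=\delta(\phi)+\alpha(\phi)+\beta(\phi)$ the \emph{height} of $\phi$. One may think of $\alpha$ and $\beta$ as the orders of the poles at $0$ and $\infty$, and of $\delta$ as the number of other poles. The functions of height $0$ form $R_{<m}$. We have $\alpha(\phi+\psi)\le\max\{\alpha(\phi),\alpha(\psi)\}$, and likewise for $\beta$. Hence
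\begin{equation}\label{height}
h(\phi+\psi)\le h(\phi)+h(\psi),\qquad z(\phi)\le h(\phi)+m-1\quad(\phi\ne0).
\end{equation}
For integers $c\ge0$ and $v\ge u-1$, define the \emph{ball}
\[
B(u,v;c)=\big\{\phi\in D:\delta(\phi)+\max\{0,u-\ord\phi\}+\max\{0,\deg\phi-v\}\le c\big\}.
\]

\begin{lem}\label{ball}
The ball $B(u,v;c)$ has $Q^{v-u+2c+1}$ elements, and $z(\phi-\psi)\le v-u+2c$ for any two distinct elements $\phi,\psi$ of it.
\end{lem}

\begin{proof}
Multiplying on the right by $x^{-u}$ and taking $m=v-u+1$, we may assume that the ball is $\{h\le c\}$. The second claim then follows from \eqref{height}.

Consider the $P_c=(Q^{c+1}-1)Q^{m+c}$ pairs $(g,f)$ with $0\ne g\in R_{<c+1}$ and $f\in R_{<m+c}$. Those with $g^{-1}f=\phi$ are exactly the pairs
\begin{equation}\label{pairs}
(wg_\phi,wg_\phi\phi),\qquad 0\ne w\in R,\quad \ord w\ge\alpha(\phi),\quad \deg w\le c-\delta(\phi)-\beta(\phi).
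\end{equation}
There are $Q^{c+1-h(\phi)}-1$ of them if $h(\phi)\le c$, and none otherwise. Thus, with $P_{-1}=0$,
\[
P_c=\sum_{h(\phi)\le c}\big(Q^{c+1-h(\phi)}-1\big),\qquad QP_{c-1}=\sum_{h(\phi)\le c}\big(Q^{c+1-h(\phi)}-Q\big).
\]
Subtracting, $(Q-1)\,|\{h\le c\}|=P_c-QP_{c-1}=(Q-1)Q^{m+2c}$.
\end{proof}

From now on, let $1\le k\le n-1$ and $1\le j\le\min\{2,k\}\,s$, and put
\[
m=ks-j,\qquad b=\lfloor j/2\rfloor,\qquad e=\lceil j/2\rceil .
\]
We use two balls $\cB,\cB'$ and their differences $\cX=\cB\setminus\cB'$ and $\cJ=\cB'\setminus\cB$. The first two rows of the table define the balls, and the last two follow from them.
\[
\begin{array}{c|c|c}
 & j=2b & j=2b+1\\ \hline
\cB & B(0,m-1;b)=\{h\le b\} & B(-1,m-1;b)\\
\cB' & B(-1,m;b-1) & B(0,m;b)\\
\cX & \{h=b,\ \alpha=\beta=0\} & \{h=b+1,\ \alpha>0,\ \beta=0\}\\
\cJ & \{h=b+1,\ \alpha>0,\ \beta>0\} & \{h=b+1,\ \alpha=0,\ \beta>0\}
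\end{array}
\]
By Lemma \ref{ball}, both balls have $Q^{ks}=q^{nk}$ elements. On $\cB\cup\cB'$ we have
\begin{equation}\label{bounds}
h\le b+1,\qquad \delta\le b,\qquad \delta+\alpha\le e,\qquad \delta+\beta\le e .
\end{equation}
Let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise, and put
\[
\mu(\phi)=\pi(\phi)\,\lambda_0(\phi)^{[\alpha(\phi)>0]}\,\lambda_\infty(\phi)^{-[\beta(\phi)>0]} .
\]
The \emph{components} of $\cX$ and $\cJ$ are, for $a\in\F_r^*$, the sets
\[
\cX_a=\{\phi\in\cX:\mu(\phi)=a\},\qquad \cJ_a=\{\psi\in\cJ:\mu(-\psi)=\omega^k/a\}.
\]

\begin{remark}\label{vary}
Let $\alpha(\phi)>0$. Exactly $Q-1$ of the functions $\phi+cx^{-\alpha(\phi)}$, $c\in\LL$, have order $-\alpha(\phi)$. They share their denominator and their values of $\alpha$ and $\beta$, and also their value of $\lambda_\infty$ if $\beta>0$. Their lowest coefficients run through $\LL^*$. So, if one of them lies in $\cX$ or in $\cJ$, then all do, and they are equally distributed among its components. The same holds with $cx^{m-1+\beta(\phi)}$ when $\beta(\phi)>0$.
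\end{remark}

\begin{lem}\label{equal}
All the components $\cX_a$ and $\cJ_a$ have the same non-zero size.
\end{lem}

\begin{proof}
Since $|\cB|=|\cB'|$, we have $|\cX|=|\cJ|$. The set $\cJ$ contains $x^{-1}+x^{m+b-1}$ if $j$ is even, and $x^{m+b}$ if $j$ is odd. By Remark \ref{vary}, $|\cJ_a|$ does not depend on $a$, and neither does $|\cX_a|$ if $j$ is odd.

It remains to treat $\cX_a$ for $j=2b$. For each $t\ge1$, the map $\nu$ takes all its values equally often on the polynomials of order $0$ and degree $t$. So the number of pairs $(g,f)\in R\times R_{<m+b}$ with $\ord g=0$, $\deg g=b$ and $\nu(g)=a$ does not depend on $a$. By \eqref{pairs}, these pairs correspond to the choices of $\phi$ with $\alpha(\phi)=\beta(\phi)=0$ and $\delta(\phi)\le b$, and of $w\in R$ with
\[
\ord w=0,\qquad \deg w=b-\delta(\phi),\qquad \nu(w)=a/\pi(\phi).
\]
The contribution of each $\phi$ with $\delta(\phi)<b$ does not depend on $a$. The remaining contribution is $(Q-1)|\cX_a|$, so it does not depend on $a$ either.
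\end{proof}

\begin{lem}\label{cross}
Let $\phi\in\cX_a$, $\psi\in\cJ_{a'}$ and $\chi=\phi-\psi$. Then $z(\chi)\le ks$. If equality holds, then $\pi(\chi)\nu(\chi)=\omega^ka/a'$.
\end{lem}

\begin{proof}
By the table, $h(\phi)+h(\psi)=j+1$, so \eqref{height} gives $z(\chi)\le j+m=ks$. Equality forces $\delta(\chi)=\delta(\phi)+\delta(\psi)$, and then $\pi(\chi)=\pi(\phi)\pi(-\psi)$ by Lemma \ref{den}(i). Exactly one of $\phi$ and $-\psi$ has $\alpha>0$, and $\chi$ has the same lowest term as that one. Exactly one has $\beta>0$, and $\chi$ has the same highest term as that one. Hence $\pi(\chi)\nu(\chi)=\mu(\phi)\mu(-\psi)=\omega^ka/a'$.
\end{proof}

\section{The class of non-linear MRD codes $\cC_{\sigma,F,j,T}$}\label{sec5}

We now exchange some components of $\cX$ for the corresponding components of $\cJ$, and reduce modulo $F$.

\begin{defn}
A proper subset $T$ of $\F_r^*$ is \emph{admissible} if $T\ne\emptyset$ when $j$ is odd, and $\omega\in T$ when $j=2s$. For such a set, put
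\[
\cE_T=\Big(\cB\setminus\bigcup_{a\in T}\cX_a\Big)\cup\bigcup_{a\in T}\cJ_a,\qquad \cC_{\sigma,F,j,T}=\{\bar\phi:\phi\in\cE_T\}.
\]
\end{defn}

The reductions exist by Corollary \ref{regular}. Indeed, if $j<2s$, then $\delta\le b<s$ on $\cE_T$. If $j=2s$, an element of $\cE_T$ with $\delta=s$ lies in some $\cX_a$ with $a\notin T$, so it has $\pi=a\ne\omega$.

The simplest case is $T=\emptyset$ and $j=2b$ with $1\le b<s$. By \eqref{pairs}, the code is then
\[
\big\{\bar g^{-1}\bar f\ :\ f,g\in R,\ g\ne0,\ \deg g\le b,\ \deg f<ks-b\big\}.
\]

\begin{thm}\label{main}
Let $q=r^s$, $1\le k\le n-1$ and $1\le j\le\min\{2,k\}\,s$, and let $T,T'$ be admissible.
\begin{itemize}
\item[(i)] $\cC_{\sigma,F,j,T}$ is an $(n,n,q;n-k+1)$-MRD code.
\item[(ii)] $\cC_{\sigma,F,j,T}+H=\cC_{\sigma,F,j,T'}$ if and only if $T=T'$ and $H\in\overline{R_{<m}}$. Hence the code has kernel $\overline{R_{<m}}$ and index $r^{nj}$, and it is not affine.
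\item[(iii)] If $j$ is even, the code is closed under left and right multiplication by $\LL$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Lemma \ref{equal}, $|\cE_T|=|\cB|=q^{nk}$. Let $\phi,\psi\in\cE_T$ be distinct and put $\chi=\phi-\psi$. If both lie in $\cB$, or both in $\cB'$, then $z(\chi)<ks$ by Lemma \ref{ball}. Otherwise we may assume $\phi\in\cX_a$ and $\psi\in\cJ_{a'}$, with $a\notin T$ and $a'\in T$. By Lemma \ref{cross}, either $z(\chi)<ks$, or $z(\chi)=ks$ and $\pi(\chi)\nu(\chi)\ne\omega^k$. In all cases Lemma \ref{rank} gives $\rk\bar\chi\ge n-k+1$. So reduction is injective on $\cE_T$, and the code is MRD.

(ii) Adding an element of $R_{<m}$ changes none of $\delta,\alpha,\beta,\mu$. This proves that the condition is sufficient.

Conversely, assume the equality of codes. Since $0\in\cE_T$, we have $H=\bar v$ with $v\in\cE_{T'}$. We claim that, for $c\in\LL$,
\begin{equation}\label{lift}
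cx^{-e}\in\cE_T\quad\Longrightarrow\quad cx^{-e}+v\in\cE_{T'} .
\end{equation}
Indeed, there is $\psi\in\cE_{T'}$ such that $\chi=cx^{-e}+v-\psi$ reduces to $0$. By \eqref{bounds}, $\alpha(\chi)\le e$ and
\[
\delta(\chi)+\beta(\chi)\le\delta(v)+\delta(\psi)+\max\{\beta(v),\beta(\psi)\}\le b+e=j .
\]
If $\chi\ne0$, then $z(\chi)\le ks+e-1<ns$, because $e\le s$ and $k\le n-1$. This contradicts Lemma \ref{rank}, so \eqref{lift} holds.

The function $cx^{-e}+v$ has the same $\delta$ and $\beta$ as $v$. We show that both vanish, distinguishing two cases.
\begin{itemize}
\item[-] $j$ is odd. Since $T\ne\F_r^*$, there is $c\ne0$ with $cx^{-e}\in\cE_T$. Then $v$ and $cx^{-e}+v$ lie in $\cE_{T'}$, and at least one of them has $\alpha=e=b+1$. Since $h\le b+1$, we get $\delta(v)=\beta(v)=0$.
\item[-] $j$ is even. Every $cx^{-b}$ lies in $\cB\setminus\cX\subseteq\cE_T$, so every $cx^{-b}+v$ lies in $\cE_{T'}$. Exactly $Q-1$ of these functions have $\alpha=b$. If $\delta(v)+\beta(v)>0$, they have height greater than $b$, so they lie in $\cJ$. By Remark \ref{vary} they meet every $\cJ_a$, which contradicts $T'\ne\F_r^*$.
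\end{itemize}
The same argument with $cx^{m-1+e}$ in place of $cx^{-e}$, and with $\alpha$ and $\beta$ interchanged, gives $\alpha(v)=0$; for odd $j$ it uses $T\ne\emptyset$. So $h(v)=0$, that is, $v\in R_{<m}$.

It follows that the two codes are equal. Let $\phi\in\cE_T$ and $\psi\in\cE_{T'}$ have the same reduction. If $\phi\ne\psi$, then $z(\phi-\psi)\le ks<ns$ by Lemmas \ref{ball} and \ref{cross}, against Lemma \ref{rank}. So $\cE_T=\cE_{T'}$. Since the components are not empty, $T=T'$.

(iii) Multiplication by an element of $\LL^*$ preserves $\delta,\alpha,\beta,\pi$ and $\nu$. For even $j$ we have $\mu=\pi$ on $\cX$ and $\mu=\pi\nu$ on $\cJ$, so every component is preserved.
\end{proof}

The case $k=1$, that of spread sets, is included only for use in Section \ref{sec7}, and we claim no novelty for it; see \cite{DG} for arithmetic constructions of translation planes. The codes of Subsection 2.2 are recovered as follows.

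\begin{thm}\label{old}
Let $s=1$, $F=y-1$ and $2\le k\le n-1$. Then
\[
\cC_{n,k,\sigma,I}\,\bar x^{-1}=\cC_{\sigma,F,1,\F_q^*\setminus(-1)^nI},\qquad \cC_{\sigma,T}\,\bar x^{k-2}=\cC_{\sigma,F,2,T^{-1}} .
\]
\end{thm}

\begin{proof}
Here $\omega=1$. For $j=1$ we have $m=k-1$ and $\cB\cap\cB'=R_{<m}$. The component $\cX_a$ is the union of the cosets $cx^{-1}+R_{<m}$ with $(-1)^n\N(c)=a$, and $\cJ_a$ is the union of the cosets $cx^m+R_{<m}$ with $(-1)^{nk}\N(c)=a$. This gives the first equality.

For $j=2$ we have $m=k-2$ and $m+d+1=n$. Right multiplication by $\bar x^m$ maps $\langle\bar x^{d+1},\dots,\bar x^{n-1}\rangle_\LL$ onto $\overline{R_{<m}}$. It maps the elements \eqref{cone} to the reductions of
\[
x^m,\qquad x^{-1},\qquad \psi=x^m+(-1)^{d+1}tx^{-1},\qquad \phi=(1-tx)^{-1}(x^m-t'),
\]
where $(tx)^{d+1}=t'x^{d+1}$. The first two lie in $\cB\setminus\cX$. Next, $\mu(-\psi)=(-1)^{n(n+1)}\N(t)=\N(t)$, so $\psi\in\cJ_{1/\N(t)}$. Finally, $\alpha(\phi)=\beta(\phi)=0$ and $\nu(1-tx)=1/\N(t)\ne1$, so $\phi\in R_{<m}\cup\cX_{1/\N(t)}$. By Theorem \ref{main}(ii) and (iii), the left side of the second equality is contained in the right side. Both have $q^{nk}$ elements.
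\end{proof}

\section{The equivalence issue for $\cC_{\sigma,F,j,T}$}\label{sec6}

In this section $q$, $n$ and $k$ are fixed, with $2\le k\le n-1$. We begin with the equivalences that come from $D$. Write $F^*=F(0)^{-1}y^sF(y^{-1})$.

\begin{lem}\label{moves}
Let $\cC=\cC_{\sigma,F,j,T}$.
\begin{itemize}
\item[(a)] Let $\rho\in\Aut(\LL)$, $\gamma,u\in\LL^*$ and $c=\N(\gamma)$. Let $\Theta$ be the automorphism of $D$ that acts as $\rho$ on $\LL$ and maps $x$ to $\gamma x$. Then $\phi\mapsto\Theta(\phi)u$ induces an equivalence from $\cC$ to $\cC_{\sigma,G,j,c'T^\rho}$. Here $G=c^{-s}F^\rho(cy)$, and $c'=c^{-b}$ for even $j$, while $c'=c^{-b-1}\N(u)$ for odd $j$.
\item[(b)] Let $\Theta$ be the isomorphism from $D$ to the division ring defined by $\sigma^{-1}$ that fixes $\LL$ and maps $x$ to $x^{-1}$. Then $\phi\mapsto\Theta(\phi)x^{m-1}$ induces an equivalence from $\cC$ to $\cC_{\sigma^{-1},F^*,j,T^*}$. Here $T^*=T^{-1}$ for even $j$, and $T^*=(-1)^{nm}\omega^{-k}(\F_r^*\setminus T)$ for odd $j$.
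\item[(c)] $\cC^t$ is equivalent to $\cC_{\sigma^{-1},F,j,T}$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) and (b), $\Theta(F)$ is a central monomial times $G$ or $F^*$, respectively. So $\Theta$ induces an isomorphism of the quotient rings, and we only need to follow the balls and their components.

(a) The map preserves $\delta$, $\ord$ and $\deg$. It replaces $\pi$, $\lambda_0$ and $\lambda_\infty$ by
\[
c^{-\delta}\pi^\rho,\qquad c^{\ord}\,\N(u)\lambda_0^\rho,\qquad c^{\deg}\,\N(u)\lambda_\infty^\rho .
\]
By the table, it replaces $\mu$ by $c'\mu^\rho$ on $\cX$, and by $c^{-ks}\mu^\rho/c'$ on $\cJ$. The constant $\omega$ of $G$ is $c^{-s}\omega^\rho$. So the components with label $a$ are mapped to those with label $c'a^\rho$.

(b) The map preserves $\delta$, inverts $\pi$ and interchanges $\alpha$ and $\beta$. It replaces $(\lambda_0,\lambda_\infty)$ by $(-1)^{n(m-1)}(\lambda_\infty,\lambda_0)$. The constant of $F^*$ is $\omega^{-1}$. For even $j$, it follows that both balls are preserved, and $\cX_a,\cJ_a$ are mapped to $\cX_{1/a},\cJ_{1/a}$. For odd $j$ the balls are interchanged, and $\mu(-\phi)=(-1)^n\mu(\phi)$ on $\cX\cup\cJ$. So $\cX_a,\cJ_a$ are mapped to $\cJ_{\kappa a},\cX_{\kappa a}$, where $\kappa=(-1)^{nm}\omega^{-k}$. In both (a) and (b) the new set is admissible.

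(c) The map $\sum a_ix^i\mapsto\sum x^ia_i$ is an anti-isomorphism from $\LL[x;\sigma]$ to $\LL[x;\sigma^{-1}]$ that fixes $F$. Its extension to $D$ preserves $\ord,\deg,\lambda_0$ and $\lambda_\infty$. By Lemma \ref{den}(ii), it preserves $\delta$ and $\pi$ too. It therefore induces an anti-isomorphism of the quotient rings that maps $\cC$ onto $\cC_{\sigma^{-1},F,j,T}$.
\end{proof}

For $s=1$, part (a) allows us to assume $F=y-1$. So, by Theorem \ref{old}, the codes with $s=1$ are exactly those of \cite{OO} and \cite{DGL}, up to equivalence. The next result separates them from all the others.

\begin{thm}\label{rj}
Two codes of the class that are equivalent or adjointly equivalent have the same $r$ and the same $j$.
\end{thm}

\begin{proof}
By Lemma \ref{moves}(c), it suffices to consider equivalence. The index $r^{nj}$ is an invariant, so it is enough to recover $r$ from $\cC=\cC_{\sigma,F,j,T}$.

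First let $K=\Ker\cC=\overline{R_{<m}}$ be non-zero. We claim that
\begin{equation}\label{ideal}
I_L(K)=\LL .
\end{equation}
Clearly $\LL\subseteq I_L(K)$. Since $1\in K$, a non-zero element of $I_L(K)$ has the form $\bar f$ with $t=\deg f<m$. If $t\ge1$, then $\bar x^{m-t}\in K$, while $fx^{m-t}$ has degree $m<ns$ and does not reduce into $K$. This proves \eqref{ideal}. By \eqref{inv}, $|\LL|=r^n$ is an invariant.

Now let $\Ker\cC=\{0\}$. Then $m=0$, so $k=2$ and $j=2s$, and admissibility forces $r>2$. Let $\Gamma$ be the group of the maps $M\mapsto\zeta M+H$ that preserve $\cC$, with $\zeta$ in the multiplicative group $\F_q^*$ of the centre of $R_F$. Its order is invariant under equivalence. We show that $|\Gamma|=r-1$.

Since the kernel is trivial, $\Gamma$ embeds in $\F_q^*$ and is abelian. By Theorem \ref{main}(iii), it contains the maps $M\mapsto\zeta M$ with $\zeta\in\F_r^*$. One of these is not the identity, and commuting with it forces $H=0$ for every element of $\Gamma$. It remains to show that $\zeta\cC=\cC$ implies $\zeta\in\F_r$. We may assume $s\ge2$.

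For $-s\le i\le s-1$ we have $x^i\in\cE_T$, so $\zeta\bar x^i=\bar\psi_i$ for some non-zero $\psi_i\in\cE_T$. For any $\phi,\psi\in\cE_T$, \eqref{bounds} gives
\[
\delta(\phi)+\delta(\psi)+\max\{\alpha(\phi),\alpha(\psi)\}+\max\{\beta(\phi),\beta(\psi)\}\le2s+1 .
\]
Right multiplication by $x$ does not increase $\alpha$, and it increases $\beta$ by at most $1$. So, for $i<s-1$, the function $\chi=\psi_{i+1}-\psi_ix$ is zero or satisfies $z(\chi)\le2s+1<ns$. Since $\bar\chi=0$, Lemma \ref{rank} gives $\chi=0$. Thus $\psi_0x^{s-1}$ and $\psi_0x^{-s}$ lie in $\cE_T$, and \eqref{bounds} yields
\[
\delta(\psi_0)+\deg\psi_0\le0,\qquad \delta(\psi_0)-\ord\psi_0\le0 .
\]
Adding these, $\delta(\psi_0)+z(\psi_0)\le0$. Hence $\psi_0\in S$ and $\deg\psi_0\le0\le\ord\psi_0$, so $\psi_0\in\LL$. Since $\zeta=\bar\psi_0$ commutes with $\bar x$, it lies in $\F_r$.
\end{proof}

\begin{corollary}\label{new}
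If $s\ge2$, then $\cC_{\sigma,F,j,T}$ is neither equivalent nor adjointly equivalent to an additive code, to a code $\cC_{n,k,\tau,I}$ of \cite{OO}, or to a code $\cC_{\tau,T'}$ of \cite{DGL}. Such codes exist for every non-prime $q$ and all $2\le d\le n-1$.
\end{corollary}

\begin{proof}
Apply Theorems \ref{main}, \ref{old} and \ref{rj}. For the existence, take $r$ prime, $j=2$ and $T=\emptyset$.
\end{proof}

For instance, let $q=p^s$ with $p$ an odd prime. Taking $r=p$ and $T=\{\omega\}$, we get MRD codes of every index $p^{nj}$ with $1\le j\le2s$. The codes of \cite{OO} and \cite{DGL} have index $q^n$ and $q^{2n}$, respectively.

We now show that Lemma \ref{moves} accounts for all equivalences when $m=ks-j\ge2$. This condition holds if $k\ge4$, if $k=3$ and $s\ge2$, and if $k=2$ and $j\le2s-2$. The analogous problem for the additive codes $\overline{R_{<ks}}$ is treated by Santonastaso and Zhou \cite{SZ}. Since $m$ need not be a multiple of $s$, we give a direct argument.

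\begin{thm}\label{class}
Let $ks-j\ge2$. Two codes $\cC_{\sigma,F,j,T}$ and $\cC_{\tau,G,j,T'}$ with the same $r$ are equivalent if and only if there are $\rho\in\Aut(\F_r)$ and $c,c'\in\F_r^*$, with $c'=c^{-j/2}$ when $j$ is even, such that one of the following holds for $F_1=c^{-s}F^\rho(cy)$ and $T_1=c'T^\rho$:
\begin{itemize}
\item[1.] $\tau=\sigma$, $G=F_1$ and $T'=T_1$;
\item[2.] $\tau=\sigma^{-1}$, $G=F_1^*$, and $T'=T_1^{-1}$ for even $j$, or $T'=\F_r^*\setminus T_1$ for odd $j$.
\end{itemize}
They are adjointly equivalent if and only if the same holds with $\sigma^{-1}$ in place of $\sigma$.
\end{thm}

\begin{proof}
Cases 1 and 2 describe the codes obtained by applying a map of Lemma \ref{moves}(a), alone or followed by the map of Lemma \ref{moves}(b). So they are sufficient. The last sentence follows from Lemma \ref{moves}(c).

Conversely, let $R'=\LL[x;\tau]$, and let $M\mapsto\theta(M)U+H$ map the first code onto the second, with $\theta:R_F\to R'_G$. By \eqref{inv} and \eqref{ideal},
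\begin{equation}\label{kk}
\theta(\overline{R_{<m}})U=\overline{R'_{<m}},
\end{equation}
and $\theta$ restricts to an automorphism $\rho$ of $\LL$. Put $Z=\theta(\bar x)$. Since $\rho$ and $\sigma$ commute, $Za=a^\sigma Z$ for all $a\in\LL$.

For $0\le i\le ns$, consider the right $\LL$-space
\[
E_i=\{f\in R'_{<i}:Z\bar f\in\overline{R'_{<i}}\},
\]
and let $n_i$ be its dimension. Then $n_0=0$ and $n_{ns}=ns$. By \eqref{kk}, $\overline{E_m}$ contains $\theta(\overline{R_{<m-1}})U$, so $n_m\ge m-1$.

Let $1\le i<ns$. Clearly $E_i+E_ix\subseteq E_{i+1}$. Also $E_i\cap E_ix\subseteq E_{i-1}x$. Indeed, let $f$ and $fx$ lie in $E_i$, and write $Z\bar f=\bar g$ with $\deg g<i$. Then $gx$ has degree less than $ns$ and reduces into $\overline{R'_{<i}}$, so $f$ and $g$ both have degree less than $i-1$. The two inclusions give
\[
n_{i+1}-n_i\ge n_i-n_{i-1}.
\]
Suppose $n_2=0$. Since $n_m\ge m-1$, some difference $n_i-n_{i-1}$ with $i\le m$ is at least $2$. As $m\le ns-2$, we get $n_{ns}\ge m-1+2(ns-m)>ns$, a contradiction. So there is a relation
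\[
Z(f_0+f_1\bar x)=g_0+g_1\bar x,\qquad f_i,g_i\in\LL,\quad (f_0,f_1)\ne(0,0).
\]

The ring $R'_G$ is the direct sum of the spaces $W_i=\{M:Ma=a^{\tau^i}M\text{ for all }a\in\LL\}$, $i\in\mathbb Z/n\mathbb Z$. The elements $Zf_0$ and $Zf_1\bar x$ lie in different summands and are not both zero. A non-zero one must equal $g_0$ or $g_1\bar x$. Since $Z\notin W_0$, we obtain
\[
Z=\gamma\bar x^\varepsilon,\qquad \gamma\in\LL^*,\quad \varepsilon=\pm1,\quad \tau=\sigma^\varepsilon .
\]
Put $c=\N(\gamma)$. Applying $\theta$ to $F(\bar y)=0$ gives $F^\rho(c\bar y^\varepsilon)=0$. Hence $G=F_1$ if $\varepsilon=1$, and $G=F_1^*$ if $\varepsilon=-1$.

Put $U'=U$ if $\varepsilon=1$, and $U'=\bar x^{1-m}U$ if $\varepsilon=-1$. By \eqref{kk}, $\bar x^iU'\in\overline{R'_{<m}}$ for $0\le i<m$. The degree argument used for \eqref{ideal} gives $U'\in\LL^*$. Therefore $M\mapsto\theta(M)U$ is a map of Lemma \ref{moves}(a), followed by that of Lemma \ref{moves}(b) if $\varepsilon=-1$. It maps the first code onto some $\cC_{\tau,G,j,T''}$, with $T''$ as in case 1 or 2. Finally $\cC_{\tau,G,j,T''}+H=\cC_{\tau,G,j,T'}$, so $T''=T'$ by Theorem \ref{main}(ii).
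\end{proof}

\begin{corollary}
\begin{itemize}
\item[(i)] For $k\ge4$, the cone codes $\cC_{\sigma,T}$ and $\cC_{\tau,T'}$ are equivalent if and only if $\tau=\sigma^\varepsilon$ and $T'=(T^\rho)^\varepsilon$ for some $\varepsilon=\pm1$ and $\rho\in\Aut(\F_q)$.
\item[(ii)] For $q=2^s$ with $s\ge2$, the codes with $r=2$ form exactly $(s-1)\varphi(n)i_s/2$ equivalence classes. Here $\varphi$ is Euler's function and $i_s$ is the number of irreducible polynomials of degree $s$ over $\F_2$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), use Theorem \ref{old} and note that $F=G=y-1$ forces $c=1$. In (ii), admissibility means $T=\emptyset$ and $j\in\{2,4,\dots,2s-2\}$, so $m\ge2$. For each $j$, the classes are the pairs $\{(\sigma,F),(\sigma^{-1},F^*)\}$, and $\sigma\ne\sigma^{-1}$ since $n\ge3$.
\end{proof}

\section{Non-linear MRD codes with minimum distance two}\label{sec7}

For $d=2$, extension fields of $\F_q$ can be used as well as subfields. Let $\Sigma\cong\PG(n-1,q)$ be a canonical subgeometry of $\PG(n-1,q^n)$. Following \cite{DGL}, a \emph{maximum exterior set} with respect to $\Sigma$ is a set of $(q^{n(n-1)}-1)/(q^n-1)$ points such that no line through two of them meets $\Sigma$.

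\begin{thm}\label{two}
Let $q=p^f$ be any prime power, with $p$ prime, and let $n=\ell t$ with $\ell,t\ge2$.
\begin{itemize}
\item[(i)] There exist $(n,n,q;2)$-MRD codes that are not affine. Up to equivalence and adjoint equivalence, their number is at least
\[
\frac{2^{q^t-1}-2}{2f\,q^{3n^2}} .
\]
\item[(ii)] If $\ell\ge3$, there exist such codes that are closed under $\F_{q^n}$-multiplication and arise from maximum exterior sets with respect to $\Sigma$. They form at least $(2^{q^t-2}-1)/(2fq^{3n^2})$ classes.
\end{itemize}
\end{thm}

\begin{proof}
Let $V=\F_{q^n}$ and let $V^\vee$ be its dual space over $\F_{q^t}$. Consider the natural surjection
\[
P:\ \F_q^{n\times n}\cong V\otimes_{\F_q}V^\vee\ \longrightarrow\ V\otimes_{\F_{q^t}}V^\vee=\mathrm{End}_{\F_{q^t}}(V)\cong\F_{q^t}^{\ell\times\ell}.
\]
It is linear for the action of $\F_{q^n}$ on the first factor. On both sides the matrices of rank one are the non-zero pure tensors, so $P$ maps matrices of rank one to matrices of rank one.

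Let $\mathcal D$ be an $(\ell,\ell,q^t;2)$-MRD code. Then no two elements of $P^{-1}(\mathcal D)$ differ by a matrix of rank one, and
\[
|P^{-1}(\mathcal D)|=q^{n^2-t\ell^2}\cdot q^{t\ell(\ell-1)}=q^{n(n-1)} .
\]
So $P^{-1}(\mathcal D)$ is an $(n,n,q;2)$-MRD code. Its image under $P$ is $\mathcal D$. Hence distinct codes have distinct preimages, and the preimage of a non-affine code is not affine.

Apply Theorem \ref{main} with $(q^t,\ell,\ell-1)$ in place of $(q,n,k)$, and with $s=1$ and $F=y-1$. For $j=1$ it gives $2^{q^t-1}-2$ distinct non-affine codes $\mathcal D$, and this number is positive since $q^t\ge4$. Each code is equivalent or adjointly equivalent to at most $2f|\GL(n,q)|^2q^{n^2}\le2fq^{3n^2}$ codes. This proves (i).

If $\ell\ge3$, we may take $j=2$. This gives $2^{q^t-2}-1>0$ distinct non-affine codes that are closed under $\F_{q^n}$-multiplication, and their preimages have the same property. The space $V\otimes_{\F_q}V^\vee$ has dimension $n$ over $\F_{q^n}$, and its pure tensors define $\Sigma$. Each preimage defines $(q^{n(n-1)}-1)/(q^n-1)$ points. Every vector on a line through two of them is a difference of two codewords, so the line misses $\Sigma$. This proves (ii).
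\end{proof}

For fixed $q$ and even $n\to\infty$, the choice $\ell=2$ gives at least $2^{(1-o(1))q^{n/2}}$ classes of square MRD codes. For $q=2$, part (ii) gives maximum exterior sets other than hyperplanes for every composite $n\ge6$.

\begin{remark}
When $q$ is prime and either $d\ge3$ or $n$ is prime, our constructions give no codes beyond those of \cite{OO,DGL}. Some exceptions are unavoidable: every $(4,4,2;3)$-MRD code, linear or not, is equivalent to the Gabidulin code \cite{HHKKW}. We do not know whether a non-affine $(n,n,2;d)$-MRD code with $3\le d\le n-1$ exists.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{And} J. Andr\'e, \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe, \emph{Math. Z.} 60 (1954), 156--186.

\bibitem{BGL} D. Bartoli, G. G. Grimaldi, G. Longobardi, Breaking linearity in the sum-rank metric: MSRD codes from switched $\sigma$-rational normal curves, arXiv:2610.11887.

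\bibitem{CMP} A. Cossidente, G. Marino, F. Pavese, Non-linear maximum rank distance codes, \emph{Des. Codes Cryptogr.} 79 (2016), 597--609.

\bibitem{Del} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{DG} U. Dempwolff, A. Guthmann, Applications of number theory to ovoids and translation planes, \emph{Geom. Dedicata} 78 (1999).

\bibitem{DD} G. Donati, N. Durante, A generalization of the normal rational curve in $\PG(d,q^n)$ and its associated non-linear MRD codes, \emph{Des. Codes Cryptogr.} 86 (2018), 1175--1184.

\bibitem{DGL} N. Durante, G. G. Grimaldi, G. Longobardi, Non-linear MRD codes from cones over exterior sets, arXiv:2305.19027.

\bibitem{DS} N. Durante, A. Siciliano, Non-linear maximum rank distance codes in the cyclic model for the field reduction of finite geometries, arXiv:1704.02110.

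\bibitem{Elk} N. D. Elkies, Excellent nonlinear codes from modular curves, arXiv:math/0104115.

\bibitem{Gab} E. M. Gabidulin, Theory of codes with maximum rank distance, \emph{Problemy Peredachi Informatsii} 21 (1985), 3--16.

\bibitem{GQ} R. Gow, R. Quinlan, Galois theory and linear algebra, \emph{Linear Algebra Appl.} 430 (2009), 1778--1789.

\bibitem{HHKKW} D. Heinlein, T. Honold, M. Kiermaier, S. Kurz, A. Wassermann, Classifying optimal binary subspace codes of length 8, constant dimension 4 and minimum distance 6, arXiv:1711.06624.

\bibitem{OO} K. Otal, F. \"Ozbudak, Some new non-additive maximum rank distance codes, \emph{Finite Fields Appl.} 50 (2018), 293--303.

\bibitem{SZ} P. Santonastaso, Y. Zhou, On the autotopism groups and the equivalence of finite cyclic semifields, arXiv:2607.19172.

\bibitem{She} J. Sheekey, New semifields and new MRD codes from skew polynomial rings, \emph{J. London Math. Soc.} 101 (2020), 432--456; arXiv:1806.00251.

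\bibitem{SKO} M. Shi, D. S. Krotov, F. \"Ozbudak, Constructing MRD codes by switching, arXiv:2211.00298.

\end{thebibliography}

\end{document}
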